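\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{The least Tur\'an number of a graph with given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n;k,\ell)$ be the minimum of $\ex(n,H)$ over all graphs $H$ with $k$ vertices and $\ell$ edges, a function introduced by Erd\H{o}s in 1964. We identify all pairs $(k,\ell)$ for which $f(n;k,\ell)$ exceeds the size of a Tur\'an graph by only $O(n)$. For each such pair we determine $f(n;k,\ell)$ up to an additive constant, and outside a short interval at the end of each range of $\ell$ we determine it exactly for large $n$. It follows that for every $k\ge15$ and every sufficiently large $n$, the function $f(n;k,\ell)$ is not strictly increasing in $\ell$. This gives a negative answer, with $\ell>k^2/4$, to the monotonicity question in Erd\H{o}s Problem 766. For the remaining pairs we determine the exponent of the excess asymptotically.

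\medskip
\noindent\textbf{Keywords:} Tur\'an number, unavoidable graph, star forest, progressive induction
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$, and the \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $H$-free graph of order $n$. Write $T(n,p)$ for the complete $p$-partite graph of order $n$ whose classes differ in size by at most one, and $t(n,p)$ for its size. In particular, $t(n,1)=0$. The \emph{join} $G+G'$ consists of disjoint copies of $G$ and $G'$ and all edges between them. By the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ErdosSimonovits,ErdosStone}, we have $\ex(n,H)=t(n,p)+o(n^2)$ whenever $\chi(H)=p+1$. To compare two graphs with the same chromatic number, one therefore has to understand the lower-order terms.

\subsection{Graphs of given order and size}

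In 1964, Erd\H{o}s~\cite{Erdos1964} asked how many edges are needed to force a subgraph with $k$ vertices and $\ell$ edges. In one version of the question, the subgraph may depend on the host graph. This version goes back to Dirac~\cite{Dirac} and was studied in detail by Griggs, Simonovits and Thomas~\cite{GST}. In a second version, the same graph must occur in every host. This leads to the function
\[
f(n;k,\ell):=\min\{\ex(n,H): |V(H)|=k,\ e(H)=\ell\}.
\]
Clearly $f(n;k,\ell)$ is nondecreasing in $\ell$. The following questions are recorded, for this function, as Problem 766 in Bloom's collection of Erd\H{o}s problems~\cite{Bloom}.

\begin{problem}\label{prob:erdos}
Estimate $f(n;k,\ell)$ for $k<\ell\le k^2/4$. For fixed $k$ and large $n$, is $f(n;k,\ell)$ strictly increasing in $\ell$?
\end{problem}

Without the restriction on the order of $H$, the minimization becomes the problem of unavoidable graphs. Its order of magnitude was found by Chung and Erd\H{o}s~\cite{ChungErdos}, who used star forests in the sparse range, and by Buci\'c, Dragani\'c and Sudakov~\cite{BDS}. When the order is prescribed, a large value of $\ell$ forces a large chromatic number. The first value of $f$ after each increase of the chromatic number is classical.

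\begin{theorem}[Erd\H{o}s~\cite{Erdos1963}, Simonovits~\cite{Simonovits1968}]\label{thm:classical}
Let $k>p\ge2$. Then $f\bigl(n;k,t(k,p)+1\bigr)=t(n,p)$ for all sufficiently large $n$.
\end{theorem}

The minimum here is attained by $T(k,p)$ with one extra edge. Simonovits also treated complete multipartite graphs with a spanning star~\cite{Simonovits1968} or a matching~\cite{Simonovits1974} added to one class, and Lidick\'y, Liu and Palmer~\cite{LLP} determined the Tur\'an numbers of all star forests. Such results give upper bounds on $f$. A lower bound has to hold for every graph with $k$ vertices and $\ell$ edges.

\subsection{Our results}

Given $1\le\ell\le\binom k2$, define $p\ge1$, $a\ge1$ and $m\ge2$ by
\begin{equation}\label{eq:parameters}
t(k,p)<\ell\le t(k,p+1),\qquad a:=\ell-t(k,p),\qquad m:=\lceil k/p\rceil .
\end{equation}
Every value $1\le a<m$ occurs, since $t(k,p+1)\ge t(k,p)+m-1$. We shall see that $f(n;k,\ell)=t(n,p)+O(n)$ if and only if $a<m$. In this range the answer is described by the following constructions.

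\begin{definition}[Cells]\label{def:cells}
Fix $p\ge1$. A \emph{cell} is a pair $(q,d)$ of nonnegative integers, and its \emph{level} is $2q+pd$. We order the cells by increasing level, and cells of equal level by increasing $d$. This order is denoted by $\prec$. Let $g_n(q,d)$ be the largest size of an $n$-vertex graph
\[
K_q+G_1+\cdots+G_p\qquad\text{with }\Delta(G_i)\le d\text{ for all }i.
\]
\end{definition}

There is a closed formula for $g_n(q,d)$. Put
\[
\beta_n(w):=\binom n2-\frac{(2n-w-p)^2}{8p}=t(n,p)+\frac{wn}{2p}+O(1).
\]
If $(q,d)$ has level $w$ and $n$ is large, then
\begin{equation}\label{eq:g}
g_n(q,d)=\beta_n(w)+\frac{p(d+1)^2}{8}-\frac{r(p\kappa-r)}{2p},
\end{equation}
where $\kappa=1$ for even $d$, $\kappa=2$ for odd $d$, and $r=(n-q)\bmod p\kappa$.

\begin{theorem}[Main result]\label{thm:main}
Let $p,a,m$ be as in \eqref{eq:parameters}, and suppose that $s:=m-a\ge1$. Among the cells whose first coordinate is less than $s$, let $(q,d)$ be the $a$-th in the order $\prec$, and let $w$ be its level. Then the following hold for all sufficiently large $n$.
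\begin{enumerate}[label=\textup{(\roman*)}]
\item $\beta_n(w)\le f(n;k,\ell)\le g_n(q,d)$. In particular, $f(n;k,\ell)=t(n,p)+\frac{wn}{2p}+O(1)$.
\item If $w<2s$, then $f(n;k,\ell)=g_n(q,d)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:classical} is the case $a=1$. The number of cells of level less than $2s$ is $\sum_{i=1}^s\lceil 2i/p\rceil\ge s^2/p$, and $a<k/p$. Hence (ii) applies whenever $a\le m-\sqrt k$.

Two consecutive cells may have the same value of $g_n$. This answers the second question of Problem~\ref{prob:erdos} in the negative.

\begin{corollary}\label{cor:monotone}
Let $c\ge1$, let $\lceil k/2\rceil\ge\binom{c+2}2+2$, and let $\ell=\lfloor k^2/4\rfloor+\binom{c+1}2+1$. For all sufficiently large $n$,
\[
f(n;k,\ell)=f(n;k,\ell+1)\quad\text{if and only if}\quad n\not\equiv c-1\pmod 4 .
\]
Consequently, for every $k\ge15$ and every sufficiently large $n$, the function $f(n;k,\ell)$ is not strictly increasing in $\ell$.
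\end{corollary}

These examples have $\ell>k^2/4$. We do not decide whether equality can also occur for $k<\ell\le k^2/4$.

Our last result covers all remaining pairs $(k,\ell)$. Its case $p=1$ includes the range in the first question of Problem~\ref{prob:erdos}, where it shows that the exponent of $f(n;k,\ell)$ is $2-k/\ell+o(1)$ as $k\to\infty$. The upper bound is a short deduction from the recent proof of the rational exponents conjecture~\cite{Conlon}.

\begin{theorem}\label{thm:superlinear}
Let $p,a,m$ be as in \eqref{eq:parameters}, and suppose that $a\ge m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $\theta=\theta(k,\ell)>0$ such that $f(n;k,\ell)\ge t(n,p)+n^{1+\theta}$ for all sufficiently large $n$.
\item For every $\varepsilon>0$ there is $m_0=m_0(\varepsilon)$ such that, if $m\ge m_0$ and $n$ is sufficiently large, then
\[
n^{2-m/a-\varepsilon}\le f(n;k,\ell)-t(n,p)\le n^{2-m/a+\varepsilon}.
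\]
\end{enumerate}
\end{theorem}

\subsection{Proof outline and organization}

The first $a$ cells considered in Theorem~\ref{thm:main} form a Young diagram. We turn each row into a star and add the resulting star forest to a largest class of $T(k,p)$. To bound the Tur\'an number of this graph, we use the progressive induction of Simonovits~\cite{Simonovits1968} to reach a host of large minimum degree. We then weigh its vertices of linear degree in every class against the degrees inside the classes.

For the lower bound, we show that any competing graph contains the join of a forest with at least $a$ edges and a Tur\'an graph. A local lemma, together with a count of vertex deletions in trees, then gives at least $a$ cells whose constructions avoid this join. One of them is no earlier than the $a$-th cell.

The key lemmas are stated in Section~\ref{sec:prelim}, and the results above are deduced from them in Section~\ref{sec:main}. The lemmas themselves are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:concluding} describes what remains open.

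\section{Preliminaries and key lemmas}\label{sec:prelim}

\subsection{Basic notation}

The integer $p\ge1$ is fixed, and $[p]:=\{1,\dots,p\}$. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed. For a graph $F$ and an integer $b\ge1$, put
\[
H(F,b):=F+T\bigl((p-1)b,p-1\bigr),
\]
which means $H(F,b)=F$ when $p=1$. The \emph{classes} of $H(F,b)$ are $V(F)$ and the $p-1$ independent sets of size $b$.

For $c\ge d+1$, let $\mathcal G(d,c)$ be the family of graphs with maximum degree at most $d$ in which every component has at most $c$ vertices. This family is closed under taking subgraphs, and it contains every graph whose components have at most $d+1$ vertices. Let $\tau_{d,c}(F)$ be the least number of vertices whose deletion from $F$ leaves a member of $\mathcal G(d,c)$. A \emph{$(q,d,c)$-join} is a graph $K_q+G_1+\cdots+G_p$ with all $G_i\in\mathcal G(d,c)$. Finally, set
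\[
c_d:=\begin{cases}
d+1,&\text{if } d\le1,\\
d+2,&\text{if $d\ge2$ is even},\\
d+3,&\text{if $d\ge3$ is odd},
\end{cases}
\qquad\qquad \tau_d(F):=\tau_{d,c_d}(F).
\]

A \emph{diagram} is a finite nonempty set $Y$ of cells that is closed under decreasing either coordinate. The star forest $F_Y$ has one component for each $q$ with $(q,0)\in Y$, namely a star with $|\{d:(q,d)\in Y\}|$ edges. Thus $e(F_Y)=|Y|$, and
\begin{equation}\label{eq:diagram}
(q,d)\notin Y\quad\Longleftrightarrow\quad\text{at most $q$ stars of $F_Y$ have more than $d$ edges}.
\end{equation}

\subsection{Properties of the constructions}

\begin{lemma}\label{lem:construction}
Let $(q,d)$ be a cell of level $w$, and let $n$ be sufficiently large.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Formula \eqref{eq:g} holds, and some $n$-vertex $(q,d,c_d)$-join has $g_n(q,d)$ edges.
\item Some $n$-vertex $(q,d,d+1)$-join has at least $\beta_n(w)$ edges.
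\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:order}
Let $(q,d)\prec(q',d')$, and let $n$ be sufficiently large. Then $g_n(q,d)\le g_n(q',d')$. Equality holds if and only if the two cells have the same level, $(d,d')=(0,1)$, and
\[
p/2\le (n-q')\bmod 2p\le 3p/2 .
\]
\end{lemma}

\begin{lemma}\label{lem:sparse}
For every real $\rho\ge1$ and every $k$ there is $\theta>0$ with the following property. For all sufficiently large $n$, one can add at least $n^{2-1/\rho+\theta}$ edges inside one class of $T(n,p)$ so that, for $1\le j\le k$, any $j$ vertices of this class span fewer than $\rho j$ edges.
\end{lemma}

\subsection{Key lemmas for the main results}

The first three lemmas give the lower bounds in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:reduction}
Let $H$ have $k$ vertices and at least $t(k,p)+a$ edges, where $a\ge1$. Suppose that $V(H)$ can be partitioned into a set inducing a forest and $p-1$ independent sets, some of which may be empty. Then $H$ contains $H(F,\mu-1)$ for some forest $F$ with $\mu\le\lceil k/p\rceil$ vertices, at least $a$ edges and no isolated vertex.
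\end{lemma}

\begin{lemma}\label{lem:local}
Let $F$ be a graph on $\mu\ge2$ vertices, and suppose that some $(q,d,c)$-join contains $H(F,\mu-1)$. Then either $q\ge\tau_{d,c}(F)$, or $p\ge2$ and $q\ge\mu-c$.
\end{lemma}

\begin{lemma}\label{lem:trees}
Every forest $F$ satisfies $\sum_{d\ge0}\tau_d(F)\ge e(F)$.
\end{lemma}

The next two lemmas give the upper bounds. The case $p=1$ of Lemma~\ref{lem:stars} is the theorem of Lidick\'y, Liu and Palmer~\cite{LLP}. Bounds of the type in Lemma~\ref{lem:transfer} go back to Erd\H{o}s and Simonovits (see~\cite{FurediSimonovits}), and we include the short proof.

\begin{lemma}\label{lem:stars}
Let $Y$ be a diagram whose last cell in the order $\prec$ is $(q,d)$. Let $F$ consist of $F_Y$ and any number of isolated vertices, and let $b\ge1$. Then $\ex\bigl(n,H(F,b)\bigr)\le g_n(q,d)$ for all sufficiently large $n$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
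Let $F$ be a bipartite graph with at least one edge and $\ex(n,F)=O(n^\alpha)$, where $\alpha>1$. Then $\ex\bigl(n,H(F,b)\bigr)\le t(n,p)+O(n^\alpha)$ for every $b\ge1$.
\end{lemma}

The following form of the rational exponents theorem is used only in Theorem~\ref{thm:superlinear}(ii). Its proof was found by the model GPT-6 Astra and is presented in~\cite{Conlon}. The statement is taken from~\cite[Proposition~2.1]{LiuDai}. For a graph $B$ and a set $R\subseteq V(B)$, let $B^{(j)}$ be obtained from $j$ disjoint copies of $B$ by identifying the $j$ copies of each vertex of $R$.

\begin{theorem}[\cite{Conlon}]\label{thm:rational}
For every rational $r\in(0,1]$ there are a connected bipartite graph $B$ and a set $\emptyset\ne R\subsetneq V(B)$ such that exactly $|V(B)\setminus R|/r$ edges meet $V(B)\setminus R$, and $\ex(n,B^{(j)})=O(n^{2-r})$ for every fixed $j\ge1$.
\end{theorem}

\section{Proofs of the main results}\label{sec:main}

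\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $Y$ consist of the first $a$ cells with first coordinate less than $s$. Decreasing a coordinate decreases the level, so $Y$ is a diagram. The forest $F_Y$ has $a$ edges and at most $s$ components, and hence at most $a+s=m$ vertices. Adding it to a largest class of $T(k,p)$ gives a graph with $k$ vertices and $\ell$ edges. By Lemma~\ref{lem:stars} with $b=m$, we obtain $f(n;k,\ell)\le g_n(q,d)$.

For the lower bounds, fix a graph $H$ with $k$ vertices and $\ell$ edges. There are finitely many such graphs, so $n$ may be taken large in terms of $H$. Consider the graph given by Lemma~\ref{lem:sparse} with $\rho=1$. If it is $H$-free, then $\ex(n,H)\ge t(n,p)+n^{1+\theta}>g_n(q,d)$, and there is nothing more to prove. Otherwise $V(H)$ splits into a set inducing a forest and $p-1$ independent sets. By Lemma~\ref{lem:reduction}, $H$ contains $H(F,\mu-1)$, where $F$ is a forest with $\mu\le m$ vertices, $e(F)\ge a$, and no isolated vertex. The number of components of $F$ is $\mu-e(F)\le s$.

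Let $Z$ be the set of cells $(q',d')$ such that more than $q'$ components of $F$ have more than $d'$ edges. Then $|Z|=e(F)\ge a$, and every cell of $Z$ has first coordinate less than $s$.

\begin{claim}\label{claim:cliques}
If $(q',d')\in Z$, then every $(q',d',d'+1)$-join is $H$-free.
\end{claim}

\begin{proof}
At least $q'+1$ components of $F$ have at least $d'+2$ vertices each. Hence $\tau_{d',d'+1}(F)>q'$ and $\mu-(d'+1)>q'$. Now apply Lemma~\ref{lem:local}.
\end{proof}

By the choice of $(q,d)$, some cell of $Z$ has level $w'\ge w$. Claim~\ref{claim:cliques} and Lemma~\ref{lem:construction}(ii) give $\ex(n,H)\ge\beta_n(w')\ge\beta_n(w)$. This proves (i).

Now suppose that $w<2s$. Every cell preceding $(q,d)$ then has first coordinate less than $s$, so $(q,d)$ is the $a$-th of \emph{all} cells. We show that $\ex(n,H)\ge g_n(q,d)$.

\medskip
\noindent\textbf{Case 1.} $p\ge2$ and $F$ is connected.

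Here $(0,a-1)\in Z$, so every $(0,a-1,a)$-join is $H$-free. Suppose that $a\le2$. Then $c_{a-1}=a$, and $(0,a-1)\succeq(q,d)$ because $(0,a-1)$ has at least $a-1$ predecessors. Lemmas~\ref{lem:construction}(i) and~\ref{lem:order} give $\ex(n,H)\ge g_n(0,a-1)\ge g_n(q,d)$.

If $a\ge3$, then the $a$ cells $(0,0),\dots,(0,a-2),(1,0)$ all have level less than $p(a-1)$. Hence $w<p(a-1)$, and Lemma~\ref{lem:construction}(ii) gives $\ex(n,H)\ge\beta_n\bigl(p(a-1)\bigr)>g_n(q,d)$.

\medskip
\noindent\textbf{Case 2.} $p=1$ or $F$ is disconnected.

By Lemma~\ref{lem:trees}, at least $a$ cells $(q',d')$ satisfy $q'<\tau_{d'}(F)$. Choose one with $(q',d')\succeq(q,d)$. By Lemmas~\ref{lem:construction}(i) and~\ref{lem:order}, it suffices to show that every $(q',d',c_{d'})$-join is $H$-free. For $p=1$ this is immediate from Lemma~\ref{lem:local}.

Suppose that $F$ is disconnected. Since $\tau_{d'}(F)\ge1$, some component has more than $d'+1$ vertices. Select $d'+1$ vertices from it, and select $c_{d'}-d'-1$ vertices from another component. This is possible because $c_{d'}-d'-1\le2$ and $F$ has no isolated vertex. We also have $c_{d'}-d'-1\le d'+1$, so the $c_{d'}$ selected vertices induce a graph whose components have at most $d'+1$ vertices. Therefore
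\[
q'<\tau_{d'}(F)\le\mu-c_{d'},
\]
and Lemma~\ref{lem:local} applies again. This proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:monotone}}]
Both $\ell$ and $\ell+1$ have $p=2$, and their values of $a$ are $\binom{c+1}2+1$ and $\binom{c+1}2+2$. Exactly $\binom{c+1}2$ cells have level less than $2c$, and the next two cells are $(c,0)$ and $(c-1,1)$. The hypothesis on $k$ gives $s\ge c+1$ in both cases. Thus Theorem~\ref{thm:main}(ii) yields
\[
f(n;k,\ell)=g_n(c,0),\qquad f(n;k,\ell+1)=g_n(c-1,1).
\]
By Lemma~\ref{lem:order}, these numbers are equal exactly when $(n-c+1)\bmod4\in\{1,2,3\}$. If $k\ge15$, then both $c=1$ and $c=2$ are allowed, and every $n$ satisfies the condition for at least one of them.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:superlinear}}]
Since $a\ge m$, there is $\rho\ge1$ with $\rho(m+\rho-1)=a$. Take the graph from Lemma~\ref{lem:sparse}, and consider $k$ of its vertices, $j$ of which lie in the modified class. If $j\le m$, they span fewer than $t(k,p)+\rho m\le\ell$ edges.

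Suppose that $j=m+x$ with $x\ge1$, so that $p\ge2$. If one class of a complete $p$-partite graph on $k$ vertices has size $m+i$ with $i\ge1$, then another has size at most $m-1$. Moving a vertex from the first class to the second gains at least $i$ edges. Hence our $k$ vertices span fewer than
\[
t(k,p)-\sum_{i=1}^x i+\rho(m+x)=t(k,p)+\rho m+\sum_{i=1}^x(\rho-i)\le t(k,p)+\rho m+\rho(\rho-1)=\ell
\]
edges. It follows that $f(n;k,\ell)\ge t(n,p)+n^{2-1/\rho+\theta}$, which proves (i). Since $a\ge\rho m$, we have $1/\rho=(m+\rho-1)/a\le m/a+1/m$. This gives the lower bound in (ii) for $m\ge1/\varepsilon$.

The upper bound in (ii) is trivial if $m/a<\varepsilon$, so assume that $m/a\ge\varepsilon$. Fix an integer $N>2/\varepsilon$ and put $r:=(\lfloor Nm/a\rfloor-1)/N$. Then
\[
r\in\{1/N,\dots,(N-1)/N\}\qquad\text{and}\qquad m/a-\varepsilon<r\le m/a-1/N .
\]
For each of these finitely many values of $r$, take $j$ large in Theorem~\ref{thm:rational}. This gives a connected bipartite graph $B_r$ with $\ex(n,B_r)=O(n^{2-r})$ and $|V(B_r)|/e(B_r)\le r+1/(2N)$. Let $F$ be the $m$-vertex graph formed by as many disjoint copies of $B_r$ as possible, together with isolated vertices. If $m$ is large in terms of $\varepsilon$, then
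\[
e(F)\ge\frac{m-|V(B_r)|}{r+1/(2N)}\ge\frac m{r+1/N}\ge a .
\]
So $H(F,m)$ has a subgraph with $k$ vertices and $\ell$ edges. Choosing disjoint copies of $B_r$ greedily shows that $\ex(n,F)\le\ex(n,B_r)+mn=O(n^{2-r})$. Lemma~\ref{lem:transfer} now gives $f(n;k,\ell)\le t(n,p)+O(n^{2-r})$, and $2-r<2-m/a+\varepsilon$.
\end{proof}

\section{Proofs of the key lemmas}\label{sec:lemmas}

\subsection{Auxiliary lemmas}

We use the stability theorem in the following form.

\begin{theorem}[Erd\H{o}s~\cite{Erdos1967}, Simonovits~\cite{Simonovits1968}]\label{thm:stability}
Let $\chi(H)=p+1\ge3$. Every $n$-vertex $H$-free graph with at least $t(n,p)-o(n^2)$ edges can be made $p$-partite by deleting $o(n^2)$ edges.
\end{theorem}

The same conclusion holds for $p=1$, because $\ex(n,H)=o(n^2)$ for bipartite $H$. The next lemma is a simple case of progressive induction~\cite{Simonovits1968}. As in Yuan~\cite{Yuan} and in Wu and Zhang~\cite{WuZhang}, the induction is applied to the difference between $\ex(n,H)$ and its proposed value.

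\begin{lemma}\label{lem:progressive}
Let $g$ be an integer-valued function such that $\ex(n,H)>g(n)$ for infinitely many $n$. Then for infinitely many $n$ there is an $n$-vertex $H$-free graph $G$ with $e(G)>g(n)$ and $\delta(G)\ge g(n)-g(n-1)$.
\end{lemma}

\begin{proof}
Put $\phi(n):=\ex(n,H)-g(n)$. If $\phi(n)>0$ and $\phi(n)\ge\phi(n-1)$, then any $n$-vertex $H$-free graph with $\ex(n,H)$ edges will do, since its minimum degree is at least $\ex(n,H)-\ex(n-1,H)$. Suppose that no $n>n_0$ satisfies both inequalities. Then $\phi(n)>0$ implies $\phi(n-1)\ge\phi(n)+1$ for $n>n_0$. By iteration, $\phi(n_0)>n-n_0$ for infinitely many $n$, which is impossible.
\end{proof}

Given a partition $V_1\cup\dots\cup V_p$ of the vertex set of a graph, let $d^*(v)$ be the number of neighbors of $v$ in its own class.

\begin{lemma}\label{lem:partition}
Let $F$ be a bipartite graph with at least one edge. Let $G$ run through a sequence of $H(F,b)$-free graphs of order $n\to\infty$ with $\delta(G)\ge(1-1/p)n-O(1)$. Then there are a partition $V(G)=V_1\cup\dots\cup V_p$ with $|V_i|=n/p+o(n)$ and a set $L$ of $O(1)$ vertices such that the following hold for large $n$.
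\begin{enumerate}[label=\textup{(\roman*)}]
\item Every vertex $v$ has at least $d^*(v)$ neighbors in each class, and at most $d^*(v)+o(n)$ non-neighbors outside its own class.
\item For each fixed $\gamma>0$, there is no copy of $F$ whose vertices have at least $\gamma n$ common neighbors in each of $p-1$ classes.
\item Each graph $G[V_i\setminus L]$ is $F$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the partition to minimize $\sum_ie(G[V_i])$. By Theorem~\ref{thm:stability}, this sum is $o(n^2)$, so $t(n,p)-o(n^2)$ edges join different classes. Hence $|V_i|=n/p+o(n)$, and only $o(n^2)$ pairs from different classes are non-adjacent. The first part of (i) follows from minimality. For the second, a vertex $v$ has at most $n/p+O(1)$ non-neighbors, and $n/p-d^*(v)-o(n)$ of them lie in its own class.

Let $h:=|V(H(F,b))|$. Suppose that sets of size $\Omega(n)$ are given in distinct classes, and choose $h$ vertices at random from each set. With probability $1-o(1)$, all chosen vertices from different sets are adjacent. Applied to the common neighborhoods of a copy of $F$, this proves (ii). Since $H(F,b)\subseteq T((p+1)h,p+1)$, it also shows that
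\begin{equation}\label{eq:no-h-set}
\text{no $h$ vertices have $\Omega(n)$ common neighbors in all $p$ classes.}
\end{equation}

Put $\eta:=1/(2ph)$ and $L:=\{v:d^*(v)\ge\eta n\}$. By (i), a copy of $F$ in $V_i\setminus L$ would have at least $n/(2p)-o(n)$ common neighbors in every other class. So (iii) follows from (ii).

Finally, put $K:=\lceil2h\eta^{-p}\rceil$, and suppose that $L$ has a subset $L'$ of size $K$. Choose $u_j\in V_j$ uniformly and independently for $j\in[p]$. By (i), each vertex of $L'$ is adjacent to all the $u_j$ with probability at least $\eta^p$. The expected number of such vertices is at least $2h$, so with probability at least $h/K$ there are at least $h$ of them. Thus some fixed $h$-subset of $L'$ is completely joined to $u_1,\dots,u_p$ with probability at least $(h/K)\binom Kh^{-1}$. This contradicts \eqref{eq:no-h-set}, and so $|L|<K$ for large $n$.
\end{proof}

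\subsection{The proofs of the construction lemmas}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:construction}}]
For an integer $\kappa\ge1$ and a real number $x$, put
\[
\psi_\kappa(x):=\frac{x(x-d-1)}2+\frac{u(\kappa-u)}2,\qquad\text{where }u=x\bmod\kappa\in[0,\kappa).
\]
This function agrees with $x(x-d-1)/2$ at the multiples of $\kappa$ and is linear between them, so it is convex. Therefore the minimum of $\sum_i\psi_\kappa(n_i)$ over integers with $n_1+\dots+n_p=n-q$ is attained when the $n_i$ differ by at most one, and it equals $p\psi_\kappa((n-q)/p)$. Completing the square gives
\begin{equation}\label{eq:square}
\binom n2-p\,\psi_\kappa\Bigl(\frac{n-q}p\Bigr)=\beta_n(w)+\frac{p(d+1)^2}8-\frac{r(p\kappa-r)}{2p},\qquad r=(n-q)\bmod p\kappa .
\end{equation}

For (i), take $\kappa=1$ if $d$ is even and $\kappa=2$ if $d$ is odd. An $x$-vertex graph with maximum degree at most $d$ has at least $\binom x2-\lfloor dx/2\rfloor=\psi_\kappa(x)$ non-edges. By \eqref{eq:square}, it remains to find, for each large $x$, a member of $\mathcal G(d,c_d)$ with $x$ vertices and $\lfloor dx/2\rfloor$ edges. This is trivial for $d\le1$. For even $d\ge2$, there are $d$-regular graphs of orders $d+1$ and $d+2$, and their disjoint unions realize all large orders. For odd $d\ge3$, disjoint unions of $d$-regular graphs of orders $d+1$ and $d+3$ realize all large even orders. To reach the odd orders, add one component with $d+2$ vertices whose complement consists of a path with two edges and a perfect matching on the other vertices.

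For (ii), take $\kappa=d+1$. The disjoint union of $\lfloor x/\kappa\rfloor$ copies of $K_\kappa$ and one copy of $K_{x\bmod\kappa}$ belongs to $\mathcal G(d,d+1)$ and has exactly $\psi_\kappa(x)$ non-edges. Since $r(p\kappa-r)\le p^2(d+1)^2/4$, the right-hand side of \eqref{eq:square} is at least $\beta_n(w)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:order}}]
If the levels differ, then the linear terms give a strict inequality. Suppose that both cells have level $w$, so that $d<d'$. If $d'\ge2$, then by \eqref{eq:g},
\[
g_n(q',d')-\beta_n(w)\ge\frac{p\bigl((d'+1)^2-4\bigr)}8>\frac{p(d')^2}8\ge g_n(q,d)-\beta_n(w).
\]
It remains to consider $(d,d')=(0,1)$. Then $p$ is even and $q=q'+p/2$. With $z:=n-q'-p=n-q-p/2$, formula \eqref{eq:g} reads
\[
g_n(q,0)=\beta_n(w)+\frac{\operatorname{dist}(z,p\mathbb Z)^2}{2p},\qquad
g_n(q',1)=\beta_n(w)+\frac{\operatorname{dist}(z,2p\mathbb Z)^2}{2p}.
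\]
The first distance is at most the second. They are equal exactly when $\operatorname{dist}(z,2p\mathbb Z)\le p/2$, which is the stated condition on $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sparse}}]
This is the standard deletion argument. Call a graph \emph{dense} if it has $j$ vertices and $e\ge\rho j$ edges for some $1\le j\le k$. For such a graph we have $j\ge3$ and $(j-2)/(e-1)<1/\rho$. So there is $0<\gamma<1/\rho$ with $j-\gamma e<2-\gamma$ for all dense graphs. Join each pair of vertices in one class independently with probability $n^{-\gamma}$. The expected number of new edges is $\Theta(n^{2-\gamma})$, and the expected number of dense subgraphs in this class is $o(n^{2-\gamma})$. Deleting one edge from each dense subgraph proves the lemma for any $0<\theta<1/\rho-\gamma$.
\end{proof}

\subsection{The proofs of the local lemmas}

The first proof uses the deletion of vertices of small degree, as in Dirac~\cite{Dirac}.

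\begin{proof}[\textbf{Proof of Lemma~\ref{lem:reduction}}]
If $p=1$, then $H$ is a forest, and we delete its isolated vertices. Let $p\ge2$. Choose an induced subgraph $H'$ of least order $k'$ subject to $e(H')\ge t(k',p)+a$. Then $k'>p$, so $\mu:=\lceil k'/p\rceil$ satisfies $2\le\mu\le\lceil k/p\rceil$. Since $t(k',p)-t(k'-1,p)=k'-\mu$, minimality gives $\delta(H')\ge k'-\mu+1$. In other words, each vertex of $H'$ is non-adjacent to at most $\mu-2$ other vertices.

Partition $V(H')$ into a set $A_1$ inducing a forest $F$ and independent sets $A_2,\dots,A_p$. Then $|A_i|\le\mu-1$ for $i\ge2$. A nonempty forest has a vertex of degree at most one, so $|A_1|\le\mu$. As $k'\ge p(\mu-1)+1$, all these inequalities are equalities. For $i\ge2$, a vertex of $A_i$ already has $\mu-2$ non-neighbors in $A_i$, so it is adjacent to every vertex outside $A_i$. Hence $H'=H(F,\mu-1)$ and $e(F)=e(H')-t(k',p)\ge a$. An isolated vertex of $F$ would have $\mu-1$ non-neighbors, so there is none.
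\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:local}}]
The embedding partitions the vertex set of $H(F,\mu-1)$ into a set $Q$ with $|Q|\le q$ and sets $W_1,\dots,W_p$, each inducing a member of $\mathcal G(d,c)$. For $p=1$ this gives $q\ge\tau_{d,c}(F)$. Let $p\ge2$. We may assume that $c\le\mu-1$, since otherwise $q\ge\mu-c$ trivially.

If $W_i$ meets two classes of $H(F,\mu-1)$, then it induces a connected graph, and so $|W_i|\le c$. It follows that $|W_i|\le\mu-1$ whenever $W_i\not\subseteq V(F)$. Note that
\[
|Q|=\mu+(p-1)(\mu-1)-\sum_{i=1}^p|W_i|.
\]

If exactly one $W_i$ is contained in $V(F)$, then it has at most $\mu-\tau_{d,c}(F)$ vertices, and so $|Q|\ge\tau_{d,c}(F)$. If at least two are contained in $V(F)$, then together these have at most $\mu$ vertices, and so $|Q|\ge\mu-1\ge\mu-c$. Suppose that none is contained in $V(F)$. Then either $V(F)\subseteq Q$, or some $W_i$ meets two classes and has at most $c$ vertices. In both cases $|Q|\ge\mu-c$.
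\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:trees}}]
Both sides are additive over components, so let $F$ be a tree with $e$ edges. If $F$ is a star, then $\tau_d(F)\ge1$ for $0\le d<e$, as required. Otherwise $e\ge3$ and $F$ has two disjoint edges, so $\tau_0(F)\ge2$. For $1\le d\le e-3$ we have $|V(F)|>d+3\ge c_d$, and hence $\tau_d(F)\ge1$. These bounds sum to $e-1$, so we are done if $\tau_{e-2}(F)\ge1$.

Suppose that $\tau_{e-2}(F)=0$. Then $\Delta(F)\le e-2$ and $c_{e-2}\ge e+1$. The latter forces $e$ to be odd and at least $5$. If $\tau_1(F)\ge2$, we are again done. Otherwise there is a vertex $v$ such that each component of $F-v$ has one or two vertices. Exactly $e-d_F(v)\ge2$ of these components have two vertices. Since $e\ge5$, there is a third component, and the edge joining it to $v$ completes a matching of size three. Thus $\tau_0(F)\ge3$, which supplies the missing unit.
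\end{proof}

\subsection{The proofs of the extremal lemmas}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:stars}}]
Let $w$ be the level of $(q,d)$. Every cell of $Y$ has level at most $w$, and
\begin{equation}\label{eq:target}
g_n(q,d)=t(n,p)+\frac{wn}{2p}+O(1).
\end{equation}
Suppose that the lemma fails. By Lemma~\ref{lem:progressive}, there is a sequence of $H(F,b)$-free graphs $G$ of order $n\to\infty$ with
\[
e(G)>g_n(q,d)\qquad\text{and}\qquad\delta(G)\ge(1-1/p)n-O(1).
\]
Take $V_1,\dots,V_p$ and $L$ from Lemma~\ref{lem:partition}, and put $h:=|V(F)|$. Each $G[V_i\setminus L]$ has fewer than $h$ vertices of degree at least $h$, since otherwise it would contain $F$ by a greedy embedding. Hence all but $O(1)$ vertices satisfy $d^*(v)\le h+|L|=O(1)$.

Pass to a subsequence along which the number of exceptional vertices is constant and, after labeling them, $d^*(v)/n$ converges for each of them. Let $Q$ consist of those with a positive limit, and put $U_i:=V_i\setminus Q$. By Lemma~\ref{lem:partition}(i), we have the following.
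\begin{enumerate}[label=\textup{(\alph*)}]
\item Every vertex of $Q$ has $\Omega(n)$ neighbors in every $U_i$.
\item Uniformly over $u\in U_i$, the vertex $u$ has $o(n)$ neighbors in $U_i$ and $o(n)$ non-neighbors in $U_j$ for $j\ne i$.
\end{enumerate}

Pass to a further subsequence along which the following proportions converge: for each $S\subseteq Q$ and each $i$, the proportion of vertices of $U_i$ adjacent to all of $S$; and for each $D$ and each $i$, the proportion of vertices of degree $D$ in $G[U_i]$. Call $S$ \emph{$i$-good} if it has $\Omega(n)$ common neighbors in $U_j$ for every $j\ne i$. The empty set is $i$-good. Let $D_i$ be the largest degree whose limiting proportion in $G[U_i]$ is positive. All but $O(1)$ degrees in $G[U_i]$ are bounded and the rest are $o(n)$, so $D_i$ exists and
\begin{equation}\label{eq:inside}
e(G[U_i])\le\frac{D_in}{2p}+o(n).
\end{equation}

\begin{claim}\label{claim:embed}
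Let $S\subseteq Q$ be $i$-good. Then $(|S|,D_i)\in Y$. If this cell has level $w$, then $\Delta(G[U_i])\le D_i$ for large $n$.
\end{claim}

\begin{proof}
By (b), a copy of $F$ in $G[S\cup U_i]$ would have $\Omega(n)$ common neighbors in every $U_j$ with $j\ne i$. So $G[S\cup U_i]$ is $F$-free for large $n$, by Lemma~\ref{lem:partition}(ii). By (b) and the choice of $D_i$, the graph $G[U_i]$ contains a star with $D_i$ edges avoiding any given set of $h$ vertices.

Suppose that $(|S|,D_i)\notin Y$. By \eqref{eq:diagram}, at most $|S|$ stars of $F$ have more than $D_i$ edges. Embed the other stars and the isolated vertices in $G[U_i]$, one at a time. Then use (a) to embed the large stars with centers in $S$ and leaves in $U_i$. This gives a copy of $F$, a contradiction.

Now suppose that $(|S|,D_i)$ has level $w$. Then neither $(|S|+1,D_i)$ nor $(|S|,D_i+1)$ lies in $Y$. Set aside the $|S|$ largest stars of $F$. By \eqref{eq:diagram}, the largest remaining star has at most $D_i+1$ edges, and all the others have at most $D_i$ edges. If $G[U_i]$ had a vertex of degree greater than $D_i$, we could embed the largest remaining star there and finish the embedding as before.
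\end{proof}

By Claim~\ref{claim:embed}, we have $(0,D_i)\in Y$. Let $q_i$ be the largest integer with $(q_i,D_i)\in Y$. Then
\begin{equation}\label{eq:level}
2q_i+pD_i\le w,
\end{equation}
and no $i$-good set has more than $q_i$ elements.

For $v\in Q$, let $x_{v,j}$ be the limiting proportion of vertices of $U_j$ not adjacent to $v$. Put $X_j:=\sum_{v\in Q}x_{v,j}$ and $X:=\sum_jX_j$. Fix $i$, choose $u_j\in U_j$ uniformly and independently for $j\ne i$, and let $S$ be the set of vertices of $Q$ adjacent to all the $u_j$. A set that is not $i$-good equals $S$ with probability $o(1)$, so $\mathbb E|S|\le q_i+o(1)$. On the other hand, the union bound gives $\mathbb E|S|\ge|Q|-\sum_{j\ne i}X_j-o(1)$. Therefore
\begin{equation}\label{eq:good}
|Q|-X+X_i\le q_i\qquad\text{for all }i\in[p].
\end{equation}

We now count edges. A vertex $v\in Q$ has degree $n-\frac np\sum_jx_{v,j}+o(n)$. Together with \eqref{eq:inside}, this gives
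\[
e(G)\le t(n-|Q|,p)+\sum_{v\in Q}d_G(v)+\sum_{i=1}^pe(G[U_i])
\le t(n,p)+\frac np\Bigl(|Q|-X+\frac12\sum_{i=1}^pD_i\Bigr)+o(n).
\]
Compare this with \eqref{eq:target}, average \eqref{eq:good} over $i$, and apply \eqref{eq:level}. We obtain
\[
\frac w2\le|Q|-X+\frac12\sum_{i=1}^pD_i\le\frac1{2p}\sum_{i=1}^p(2q_i+pD_i)-\frac Xp\le\frac w2-\frac Xp .
\]
Hence $X=0$, and equality holds in \eqref{eq:level} and \eqref{eq:good} for every $i$. Thus $q_i=|Q|$ for all $i$, the $D_i$ have a common value $D$, and $(|Q|,D)$ is a cell of $Y$ of level $w$.

Since $X=0$, the set $Q$ is $i$-good for every $i$. By Claim~\ref{claim:embed}, we have $\Delta(G[U_i])\le D$ for all $i$ when $n$ is large. As $G$ is a subgraph of $K_{|Q|}+G[U_1]+\cdots+G[U_p]$, Definition~\ref{def:cells} and Lemma~\ref{lem:order} give $e(G)\le g_n(|Q|,D)\le g_n(q,d)$. This contradicts the choice of $G$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:transfer}}]
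Choose $C$ with $\ex(n,F)\le Cn^\alpha$ for all $n$, and put $g(n):=t(n,p)+\lceil(pC+1)n^\alpha\rceil$. Suppose that $\ex(n,H(F,b))>g(n)$ for infinitely many $n$. Lemma~\ref{lem:progressive} gives a sequence of graphs $G$ with $e(G)>g(n)$ to which Lemma~\ref{lem:partition} applies. For large $n$,
\[
e(G)\le t(n,p)+|L|n+\sum_{i=1}^pe(G[V_i\setminus L])\le t(n,p)+O(n)+pCn^\alpha<g(n),
\]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The condition $w<2s$ in Theorem~\ref{thm:main}(ii) cannot be relaxed to $w\le2s$. For $(k,\ell)=(4,3)$ we have $p=1$, $s=1$ and $(q,d)=(0,2)$, so $g_n(q,d)=n$. However, the path with three edges has Tur\'an number $n-1$ when $3\nmid n$. Thus, when the forest is forced to have few components, trees other than stars can gain a bounded amount through divisibility. By \eqref{eq:g} and Theorem~\ref{thm:main}(i), the gain is at most $p(d+1)^2/8$. We have not determined it exactly.

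Lemma~\ref{lem:order} lists all equalities between consecutive values covered by Theorem~\ref{thm:main}(ii). They occur only for even $p$, and in particular never for $p=1$. This leaves the bipartite case of the monotonicity question.

\begin{problem}
Let $k\le\ell<\lfloor k^2/4\rfloor$. Is $f(n;k,\ell)<f(n;k,\ell+1)$ for all sufficiently large $n$?
\end{problem}

\end{document}
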